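\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools,booktabs}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{corol}{Corollary}

\newcommand{\X}{\mathcal{X}}
\newcommand{\Hist}{\mathcal{H}}
\newcommand{\Vis}{\mathcal{V}}
\newcommand{\Wch}{\mathcal{W}}
\newcommand{\lik}{\mathcal{L}}
\newcommand{\Bset}{\mathbf{B}}
\newcommand{\Dset}{\mathbf{D}}
\newcommand{\Gset}{\mathbf{G}}
\newcommand{\Ct}{\mathsf{C}}
\newcommand{\Dt}{\mathsf{D}}
\newcommand{\Lt}{\mathsf{L}}
\newcommand{\Et}{\mathsf{E}}
\newcommand{\Ut}{\mathsf{U}}
\newcommand{\prob}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\para}[1]{\par\medskip\noindent\textbf{#1.}\ }

\title[A counting proof for Markov genealogy processes]
{A counting proof of the likelihood formula for Markov genealogy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
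King, Lin, and Ionides gave an exact product formula for the probability of a sampled genealogy, conditional on the history of a Markov population process.
We prove this formula by counting.
Given the history, all ways of choosing who gives birth, dies, or is sampled are equally likely.
Those that produce a given genealogy can be listed in one forward pass, in which the number of options at each step is known in advance.
A telescoping product turns the count into the formula.
The lineage-by-lineage factorization and the filter equation follow as corollaries.
\end{abstract}

\maketitle

\section{Introduction}

\emph{Phylodynamics} seeks to learn how a population has grown and declined from the genealogy of individuals sampled from it \citep{Grenfell2004}.
To do this by likelihood, one needs the probability that a population model assigns to a genealogy.
The classical answers are the coalescent \citep{Kingman1982} and the formulas for linear birth-death processes \citep{Stadler2010}.
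For nonlinear, time-inhomogeneous models with serial sampling, the answer is the main theorem of \citet[Theorem~2]{King2022}:
conditional on the history of the population, the probability of the genealogy is a product of explicit factors, one for each birth and each sample.

Two routes to this theorem are known.
The first, that of \citet{King2022}, adds the sampled lineages one at a time.
It computes a conditional probability for every pair consisting of a lineage and an event, and then collapses the resulting double product.
The second proceeds event by event.
It underlies the algorithm of \citet{Vaughan2019}, and \citet[Theorem~1]{King2024} use it to give a shorter proof that also covers structured populations.
Here one appeals to exchangeability to find the chance that the sampled lineages take part in a given event, and multiplies these chances together.
The multiplication needs a reason, because the individuals ancestral to the sample at one event are determined by what happens at all later ones.
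The reason is a symmetry property: given the later part of the genealogy, these ancestors are a uniform sample of the population, independent of the earlier choices.
Thus both routes rest on the conditional distribution of the unobserved ancestors.

In this paper, we show that this distribution is not needed.
Conditional on the history, the model is the uniform distribution on a finite set, and we count the favorable outcomes directly.
With $n$ individuals and $\ell$ lineages present, there are $n-\ell$ ways to proceed at a death, $n+\ell$ at an unobserved birth, two at a branch point, and one at a sample.
The theorem follows from the multiplication principle and the cancellation of falling factorials.

The count has antecedents.
Letting either the parent or the newborn continue an observed lineage is the device behind the forward equations of \citet{Etienne2012} for diversity-dependent diversification \citep[see also][]{Laudanno2020} and of \citet{Manceau2021} for the linear birth-death process.
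The coefficients $n-\ell$ and $n+\ell$ occur in those equations.
Marking lines of descent as a population unfolds is also the idea of spine methods \citep{Harris2017}.
Our contribution is to observe that this bookkeeping, applied to an arbitrary fixed history, is an exact enumeration and proves the general theorem.

We set out the model in \S\ref{sec:prelims} and define its genealogies in \S\ref{sec:genealogies}.
In \S\ref{sec:results}, we give the count, deduce the theorem, and recover from it the two other results of \citet{King2022}.
Two examples are worked in \S\ref{sec:illus}, and \S\ref{sec:discussion} compares the argument with the earlier ones.

\section{Mathematical preliminaries}
\label{sec:prelims}

\para{Population process}
The model is that of \citet{King2022}.
Let $\X_t$ be a non-explosive Markov jump process on $\mathbb{Z}^d$, with right-continuous paths and initial distribution $p_0$, that jumps from $x$ to $x+u$ at rate $\alpha_u(t,x)$.
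The total rate $\bar\alpha(t,x)\coloneqq\sum_u\alpha_u(t,x)$ is finite and locally integrable in $t$.

\para{Births, deaths, samples}
In state $x$, the population of interest has $I(x)$ members.
Three disjoint sets $\Bset,\Dset,\Gset$ of jump types represent \emph{births}, \emph{deaths}, and \emph{samples}.
These change $I$ by $+1$, $-1$, and $0$, respectively, and cannot occur when $I=0$.
We call such jumps \emph{events}.
The remaining jumps leave the population as it is.

\para{Histories}
Fix a time $T$.
The \emph{history} $\Hist_T$ records $\X_0$ and the times and types of the finitely many jumps in $(0,T]$.
We write $x_t$ for the state at time $t$ under a history $h$.
With respect to Lebesgue measure on the ordered jump times and counting measure on the rest, $\Hist_T$ has the usual density
\begin{equation}\label{eq:hist}
  p(h)=p_0(x_0)\,\exp\left(-\int_0^T\bar\alpha(s,x_s)\,\dd s\right)\prod_{(t,u)\in h}\alpha_u(t,x_t-u).
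\end{equation}
We use this only for the filter equation.

\para{Realizations}
Given $h$, let $t_1<\dots<t_K$ be its event times, put $t_0=0$, and let $n_k\coloneqq I(x_{t_k})$.
At time $t_k$, one of the $n_{k-1}$ living individuals is chosen to give birth, die, or be sampled.
The model specifies that these choices, recorded as positions in the list of the living, are independent and uniform.
We call a sequence of choices a \emph{realization} of $h$.
Thus $h$ has $n_0n_1\cdots n_{K-1}$ realizations, all equally likely.

\section{Genealogies}
\label{sec:genealogies}

\para{Visible genealogy}
Given a realization, draw the life of each individual as a segment along the time axis, join each newborn to its parent at the moment of birth, and mark the samples.
The result is the \emph{full forest}.
Each of its points has a unique path back to time $0$, which we call its \emph{ancestry}.
The \emph{visible genealogy} $\Vis_T$ is the union of the ancestries of the samples.
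It retains the times, the sample marks, and the tree structure.
It does not retain the names of individuals, nor which side of a branch point is the parent.
This is the object that \citet{King2022} obtain by pruning, taken, as in their calculations, up to renaming of nodes.

\para{Genealogical event times}
A visible genealogy $V$ may have several roots, all at time $0$.
Its other nodes have distinct positive times and are of three kinds.
We write $\Ct$ for the times of the \emph{branch points}, $\Dt$ for those of the \emph{direct-descent} samples, which are ancestral to later samples, and $\Lt$ for those of the remaining samples, the \emph{leaves}.
Roots are not counted in $\Ct$.
Let $\Et\coloneqq\Ct\cup\Dt\cup\Lt$.

\para{Lineage count}
The \emph{lineages} at time $t$ are the edges of $V$ present immediately after $t$, and $\ell(t)$ is their number.
Distinct lineages lead to disjoint, nonempty sets of samples, so they can be told apart.

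\para{Compatibility}
We say that $V$ is \emph{compatible} with $h$ if the two have the same sample times, every time in $\Ct$ is a birth time of $h$, and $\ell(t)\le I(x_t)$ for all $t$.
These conditions are plainly necessary for $h$ to produce $V$.
The births of $h$ at times outside $\Ct$ are \emph{unobserved}, and $\Ut$ denotes the set of their times.

\section{Results}
\label{sec:results}

Fix a history $h$ and a compatible $V$, and let $\ell_k\coloneqq\ell(t_k)$.
We construct a realization event by event, keeping each current lineage of $V$ assigned to a living individual, its \emph{carrier}.
Distinct lineages have distinct carriers.
At time $0$, we assign the $\ell_0$ lineages in any of $(n_0)_{\ell_0}$ ways, where $(n)_\ell\coloneqq n!/(n-\ell)!$.
At time $t_k$, we proceed in one of $c_k$ ways, as follows.
\begin{enumerate}
\item[(a)] \emph{Death.}
  Choose any non-carrier.
  Thus $c_k=n_{k-1}-\ell_{k-1}$.
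\item[(b)] \emph{Unobserved birth.}
  Choose any parent.
  If it is a carrier, it either keeps its lineage or hands it to the newborn.
  Carriers count twice, so $c_k=n_{k-1}+\ell_{k-1}$.
\item[(c)] \emph{Branch point.}
  Choose the carrier of the lineage that branches.
  Give it one of the two new lineages, and give the other to the newborn.
  Thus $c_k=2$.
\item[(d)] \emph{Sample.}
  Choose the carrier of the lineage on which the sample lies.
  It keeps the lineage unless the lineage ends here.
  Thus $c_k=1$.
\end{enumerate}
All other lineages stay with their carriers.
We call a complete sequence of these decisions a \emph{tracing} of $V$.

\begin{thm}\label{thm:count}
  Exactly $(n_0)_{\ell_0}\,c_1\cdots c_K$ realizations of $h$ have visible genealogy $V$.
\end{thm}

\begin{proof}
  No $c_k$ depends on the earlier decisions, so this is the number of tracings.
  We check that forgetting the carriers is a bijection from tracings to realizations with visible genealogy $V$.

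  Given a tracing, lay each lineage along its successive carriers.
  This draws a copy of $V$ in the full forest, rooted at time $0$ and passing through every sample.
  The copy is a union of paths from the samples back to time $0$.
  Such paths are unique, so the copy is the visible genealogy.
  For the same reason, the realization determines the tracing: a lineage leading to a given sample is carried by the ancestor of that sample.

  Conversely, given a realization with visible genealogy $V$, assign each lineage to the individual on whose segment it lies.
  No carrier dies, since lineages end only at samples.
  When a carrier gives birth, its lineage continues in the parent or the newborn, and in both exactly when $V$ branches.
  Each sample is taken from the carrier of its lineage.
  Hence rules (a)--(d) are obeyed.
\end{proof}

Dividing by the total number of realizations gives the main theorem of \citet{King2022}.

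\begin{thm}\label{thm:main}
  If $V$ is compatible with $h$, then
  \begin{equation*}
    \prob{\Vis_T=V\mid\Hist_T=h}=
    \frac{\displaystyle\prod_{e\in\Ut}\left(1-\frac{\binom{\ell(e)}{2}}{\binom{I(x_e)}{2}}\right)\prod_{e\in\Lt}\left(1-\frac{\ell(e)}{I(x_e)}\right)}
         {\displaystyle\prod_{e\in\Ct}\binom{I(x_e)}{2}\prod_{e\in\Dt}I(x_e)}.
  \end{equation*}
  Otherwise, the probability is zero.
\end{thm}

\begin{proof}
  Let $F_k\coloneqq(n_k)_{\ell_k}>0$.
  No lineage outlasts the final sample, so $\ell_K=0$ and $F_K=1$.
  By Theorem~\ref{thm:count}, the probability is
  \begin{equation*}
    F_0\prod_{k=1}^K\frac{c_k}{n_{k-1}}=\prod_{k=1}^K\phi_k,
    \qquad\text{where}\quad
    \phi_k\coloneqq\frac{c_k}{n_{k-1}}\cdot\frac{F_{k-1}}{F_k}.
  \end{equation*}
  Writing $n=n_k$ and $\ell=\ell_k$, we have
  \begin{equation*}
    \renewcommand{\arraystretch}{1.6}
    \begin{array}{lcccc}
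      \toprule
      \text{event} & (n_{k-1},\ell_{k-1}) & c_k/n_{k-1} & F_{k-1}/F_k & \phi_k\\
      \midrule
      \text{death} & (n+1,\ell) & \frac{n+1-\ell}{n+1} & \frac{n+1}{n+1-\ell} & 1\\
      \text{unobserved birth} & (n-1,\ell) & \frac{n-1+\ell}{n-1} & \frac{n-\ell}{n} & 1-\binom{\ell}{2}/\binom{n}{2}\\
      \text{branch point} & (n-1,\ell-1) & \frac{2}{n-1} & \frac{1}{n} & 1/\binom{n}{2}\\
      \text{direct descent} & (n,\ell) & \frac{1}{n} & 1 & 1/n\\
      \text{leaf} & (n,\ell+1) & \frac{1}{n} & n-\ell & 1-\ell/n\\
      \bottomrule
    \end{array}
  \end{equation*}
  where the second row uses $(n-1+\ell)(n-\ell)=n(n-1)-\ell(\ell-1)$.
\end{proof}

\para{The lineage-by-lineage factorization}
Theorem~1 of \citet{King2022}, from which they derive the formula above, can now be read off from it.
Let $s_j$ be the $j$-th sample time, and let $\Wch_j\coloneqq\Vis_{s_j}$ be the genealogy of the first $j$ samples, with $\Wch_0$ empty.
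Fix possible values $W_j$ of these genealogies.
Let $a_j$ be the time at which the ancestry of the $j$-th sample leaves $W_{j-1}$, or $0$ if it has a new root.

\begin{corol}
  We have $\prob{\Wch_i=W_i\mid\Hist_T=h}=\prod_{j=1}^i\prod_{k=1}^Kq_{jk}$ where, with $n=n_k$ and $\ell$ the lineage count of $W_{j-1}$ at $t_k$,
  \begin{equation*}
    q_{jk}=
    \begin{cases}
      1/(n-\ell), & t_k=a_j\ \text{is a sample},\\[2pt]
      1-1/(n-\ell), & t_k\in(a_j,s_j)\ \text{is a leaf of}\ W_{j-1},\\[2pt]
      1/\bigl(\binom{n}{2}-\binom{\ell}{2}\bigr), & t_k=a_j\ \text{is a birth},\\[2pt]
      1-\ell/\bigl(\binom{n}{2}-\binom{\ell}{2}\bigr), & t_k\in(a_j,s_j)\ \text{is a birth unobserved in}\ W_{j-1},\\[2pt]
      1, & \text{otherwise}.
    \end{cases}
  \end{equation*}
\end{corol}

\begin{proof}
  Since $\Wch_j$ depends only on the choices made up to time $s_j$, Theorem~\ref{thm:main} gives its probability as $\prod_k\phi_k(W_j)$, with $\phi_k(W_j)\coloneqq1$ for $t_k>s_j$.
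  Passing from $W_{j-1}$ to $W_j$ raises the lineage count by one on $[a_j,s_j)$.
  If $a_j>0$, it also turns a leaf at $a_j$ into a direct-descent sample, or an unobserved birth at $a_j$ into a branch point.
  The last column of the table therefore gives $\phi_k(W_j)/\phi_k(W_{j-1})=q_{jk}$.
  Multiply over $j$ and $k$.
\end{proof}

\para{The filter equation}
It remains to integrate out the history.
Let $V$ have node times $0<e_1<\dots<e_m<T$.
Its likelihood $\lik(V)$ is the density of $\Vis_T$ with respect to Lebesgue measure on these times and counting measure on the tree structure.
To a possible jump of type $u$ into state $x$ at time $t$, attach the weight
\begin{equation*}
  \phi_u(t,x)\coloneqq
  \begin{cases}
    1, & t\notin\Et,\ u\notin\Bset\cup\Gset,\\[2pt]
    1-\binom{\ell(t)}{2}/\binom{I(x)}{2}, & t\notin\Et,\ u\in\Bset,\\[2pt]
    1/\binom{I(x)}{2}, & t\in\Ct,\ u\in\Bset,\\[2pt]
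    1/I(x), & t\in\Dt,\ u\in\Gset,\\[2pt]
    1-\ell(t)/I(x), & t\in\Lt,\ u\in\Gset,
  \end{cases}
\end{equation*}
provided $I(x)\ge\ell(t)$.
In all other cases, let $\phi_u(t,x)\coloneqq0$.

\begin{corol}
  We have $\lik(V)=\sum_xw(T,x)$, where $w$ is the minimal nonnegative solution of
  \begin{align}
    \frac{\partial w}{\partial t}(t,x)&=\sum_u\alpha_u(t,x-u)\,\phi_u(t,x)\,w(t,x-u)-\bar\alpha(t,x)\,w(t,x), && t\notin\Et,\label{eq:reg}\\
    w(t,x)&=\sum_u\alpha_u(t,x-u)\,\phi_u(t,x)\,w(t-,x-u), && t\in\Et,\label{eq:sing}
  \end{align}
  with $w(0,x)=p_0(x)\,\mathbf{1}\{I(x)\ge\ell(0)\}$.
  Eq.~\ref{eq:reg} is understood in the integrated form of Eq.~\ref{eq:int} below.
\end{corol}

\begin{proof}
  Only histories that jump at every time in $\Et$ can produce $V$.
  For such a history, Theorem~\ref{thm:main} says that the joint density of $h$ and $V$ is Eq.~\ref{eq:hist}, with $p_0$ replaced by $w(0,\cdot)$ and each rate multiplied by its weight.
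  By Tonelli's theorem, $\lik(V)$ is obtained by summing this over $x_0$ and the number and types of the jumps, and integrating over the jump times outside $\Et$.

  Define $w(t,x)$ in the same way, using histories on $[0,t]$ that jump at every time in $\Et\cap[0,t]$ and end in state $x$.
  Then $\lik(V)=\sum_xw(T,x)$.
  Separating off the last jump gives Eq.~\ref{eq:sing} when $t\in\Et$.
  When $t\notin\Et$, and $e$ is the last element of $\{0\}\cup\Et$ before $t$, it gives
  \begin{equation}\label{eq:int}
    \begin{split}
      w(t,x)={}&w(e,x)\,\exp\Bigl(-\int_e^t\bar\alpha(r,x)\,\dd r\Bigr)\\
      &+\int_e^t\sum_u\alpha_u(s,x-u)\,\phi_u(s,x)\,w(s,x-u)\,\exp\Bigl(-\int_s^t\bar\alpha(r,x)\,\dd r\Bigr)\,\dd s.
    \end{split}
  \end{equation}
  Iterating Eq.~\ref{eq:int} from the zero function collects the histories in order of their number of jumps after $e$.
  The iterates thus increase to $w$, and they lie below any nonnegative solution.
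\end{proof}

Eqs.~\ref{eq:reg} and~\ref{eq:sing} are the regular and singular parts of the Duncan-Mortensen-Zakai equation of \citet{King2022}.
Their version divides the right side of Eq.~\ref{eq:sing} by a constant $\mu$, which reflects a choice of reference measure.

\section{Illustrative examples}
\label{sec:illus}

\para{A short history}
Start with one individual, and let the events be a birth, a birth, a death, and two samples, in that order.
There are $1\cdot2\cdot3\cdot2\cdot2=24$ realizations and three compatible genealogies.
\begin{equation*}
  \renewcommand{\arraystretch}{1.4}
  \begin{array}{lcc}
    \toprule
    \text{genealogy} & c_1\cdots c_5 & \phi_1\cdots\phi_5\\
    \midrule
    \text{direct descent at}\ t_4 & 2\cdot3\cdot2\cdot1\cdot1=12 & 1\cdot1\cdot1\cdot\frac12\cdot1=\frac12\\
    \text{branch point at}\ t_1 & 2\cdot4\cdot1\cdot1\cdot1=8 & 1\cdot\frac23\cdot1\cdot\frac12\cdot1=\frac13\\
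    \text{branch point at}\ t_2 & 2\cdot2\cdot1\cdot1\cdot1=4 & 1\cdot\frac13\cdot1\cdot\frac12\cdot1=\frac16\\
    \bottomrule
  \end{array}
\end{equation*}
The counts sum to $24$, and dividing each by $24$ gives the last column.

\para{Linear birth-death-sampling process}
Put $v(t,x)\coloneqq(I(x))_{\ell(t)}\,w(t,x)$, with $v=0$ when $I(x)<\ell(t)$.
By the definition of $\phi_k$, this substitution replaces each weight in the filter equation by the corresponding ratio $c_k/n_{k-1}$.
If the \emph{per capita} birth, death, and sampling rates are $\lambda$, $\delta$, and $\psi$, then for $n\ge\ell$ and $t\notin\Et$,
\begin{equation*}
  \frac{\partial v}{\partial t}(t,n)=\lambda\,(n-1+\ell)\,v(t,n-1)+\delta\,(n+1-\ell)\,v(t,n+1)-(\lambda+\delta+\psi)\,n\,v(t,n).
\end{equation*}
At a branch point $v(t,n)=2\lambda\,v(t-,n-1)$, and at a sample of either kind $v(t,n)=\psi\,v(t-,n)$.
Written in terms of the number $n-\ell$ of non-carriers, this is a forward equation of the kind used by \citet{Etienne2012} and \citet{Manceau2021}.

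\section{Discussion}
\label{sec:discussion}

The whole proof of Theorem~\ref{thm:main} consists of one bijection and one table.
Its only probabilistic ingredient is that the realizations of a history are equally likely, which is the definition of the model.
The embedded chain and the double product of \citet{King2022} play no part, and reappear only as a corollary.

The conditioning and the symmetry property of the event-by-event argument play no part either.
That argument starts from a realization, in which ancestry depends on the future.
A tracing starts from $V$, which already says when lineages split and end, so each step can be counted on the spot.
The symmetry property is in fact a by-product: after event $k$, each of the $F_k$ possible assignments of carriers has the same number, $c_{k+1}\cdots c_K$, of completions, whatever the earlier choices were.

We have treated the model of \citet{King2022} in its full generality, including nonlinear and time-dependent rates, multiple roots, and sampled ancestors.
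We have not treated the structured populations or compound events of \citet{King2024}.

\begin{thebibliography}{99}

\bibitem[Etienne et~al.(2012)]{Etienne2012}
R.~S. Etienne, B.~Haegeman, T.~Stadler, T.~Aze, P.~N. Pearson, A.~Purvis, and A.~B. Phillimore (2012).
Diversity-dependence brings molecular phylogenies closer to agreement with the fossil record.
\emph{Proc. R. Soc. B} 279:1300--1309.

\bibitem[Grenfell et~al.(2004)]{Grenfell2004}
B.~T. Grenfell, O.~G. Pybus, J.~R. Gog, J.~L.~N. Wood, J.~M. Daly, J.~A. Mumford, and E.~C. Holmes (2004).
Unifying the epidemiological and evolutionary dynamics of pathogens.
\emph{Science} 303:327--332.

\bibitem[Harris and Roberts(2017)]{Harris2017}
S.~C. Harris and M.~I. Roberts (2017).
The many-to-few lemma and multiple spines.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 53:226--242.

\bibitem[King et~al.(2022)]{King2022}
A.~A. King, Q.~Lin, and E.~L. Ionides (2022).
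Markov genealogy processes.
\emph{Theor. Popul. Biol.} 143:77--91. arXiv:2105.12730.

\bibitem[King et~al.(2024)]{King2024}
A.~A. King, Q.~Lin, and E.~L. Ionides (2024).
Exact phylodynamic likelihood via structured Markov genealogy processes.
arXiv:2405.17032.

\bibitem[Kingman(1982)]{Kingman1982}
J.~F.~C. Kingman (1982).
The coalescent.
\emph{Stochastic Process. Appl.} 13:235--248.

\bibitem[Laudanno et~al.(2020)]{Laudanno2020}
G.~Laudanno, B.~Haegeman, and R.~S. Etienne (2020).
Additional analytical support for a new method to compute the likelihood of diversification models.
\emph{Bull. Math. Biol.} 82:22.

\bibitem[Manceau et~al.(2021)]{Manceau2021}
M.~Manceau, A.~Gupta, T.~Vaughan, and T.~Stadler (2021).
The probability distribution of the ancestral population size conditioned on the reconstructed phylogenetic tree with occurrence data.
\emph{J. Theor. Biol.} 509:110400.

\bibitem[Stadler(2010)]{Stadler2010}
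T.~Stadler (2010).
Sampling-through-time in birth-death trees.
\emph{J. Theor. Biol.} 267:396--404.

\bibitem[Vaughan et~al.(2019)]{Vaughan2019}
T.~G. Vaughan, G.~E. Leventhal, D.~A. Rasmussen, A.~J. Drummond, D.~Welch, and T.~Stadler (2019).
Estimating epidemic incidence and prevalence from genomic data.
\emph{Mol. Biol. Evol.} 36:1804--1816.

\end{thebibliography}

\end{document}
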